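\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\bh}{\mathbf h}
\newcommand{\Xe}{X_{\rm ev}}
\newcommand{\Xo}{X_{\rm odd}}
\newcommand{\Yo}{Y_{\rm odd}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
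\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Steklov spectrum does not detect corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two doubly connected planar domains with the same Steklov spectrum, one with real-analytic boundary and the other with a piecewise $C^1$ boundary that has exactly four corners. Thus the presence of corners is not a Steklov spectral invariant of planar domains. The number of corners is not an invariant even for convex domains: we find a convex curvilinear triangle and a convex curvilinear quadrilateral, both with $C^2$ edges, that are Steklov isospectral. In fact, every sequence close to their common spectrum in a weighted $\ell^2$ norm is the Steklov spectrum of a convex domain. Our main tool is an expansion of the whole spectrum, uniform in the index, for domains with corners of angle close to $\pi$.
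\end{abstract}

\maketitle

\section{Introduction}

A basic problem in inverse spectral geometry is to decide whether singularities of the boundary can be recognized from a spectrum. For the Dirichlet Laplacian they can: a piecewise smooth planar domain with corners is never isospectral to a smoothly bounded domain of the same topology \cite{LR,NRS}.

We study the same problem for the Steklov eigenvalues of a bounded Lipschitz domain $\Om\subset\R^2$. These are the numbers $\sigma$, counted with multiplicity, for which
\[
\Delta u=0\ \text{ in }\Om,\qquad \pa_nu=\sigma u\ \text{ on }\pa\Om
\]
has a non-zero solution; see \cite{GP,CGGS} for surveys. Among smoothly bounded domains, the Steklov spectrum determines the number and the lengths of the boundary components \cite{GPPS}, and it determines disks \cite{Ed,GPPS} and circular annuli \cite{JW}. It does not determine every domain: Hu, Shi and Tang \cite{HST} recently used Sunada's method to produce isospectral pairs of convex domains with real-analytic boundary.

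Corners usually have a strong effect on the Steklov spectrum. Levitin, Parnovski, Polterovich and Sher \cite{LPPS2} showed that the eigenvalues of a curvilinear polygon with angles in $(0,\pi)$ approach the roots of a trigonometric polynomial built from its angles and edge lengths. Galkowski, Malagutti and Wang \cite{GMW} sharpened these asymptotics and extended them to reflex angles. This characteristic polynomial is a spectral invariant, and under a genericity assumption it determines the number of corners \cite{KLPPS}. Dryden, Gordon, Moreno, Rowlett and Villegas-Blas \cite{D1,D2} applied it to convex polygons. In \cite{D2} they ask whether the Steklov spectrum detects corners, and they prove that it separates triangles and convex quadrilaterals from simply connected smooth domains. Domains with different numbers of corners can share a characteristic polynomial \cite{KLPPS,D1}, but this says only that the differences of their eigenvalues tend to zero. Here we make all the eigenvalues equal.

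\subsection{Overview of our results}
By a domain with corners we mean a Lipschitz domain bounded by finitely many edges that are $C^1$ up to their endpoints and meet at interior angles in $(0,2\pi)\setminus\{\pi\}$.

\subsubsection{Domains with corners and smooth domains}
\begin{itemize}
\item There is a doubly connected planar domain with real-analytic boundary that is Steklov isospectral to a doubly connected planar domain with exactly four corners. (See Theorem~\ref{th:main}.)
\end{itemize}

\subsubsection{Convex domains}
\begin{itemize}
\item There is a convex domain with exactly three corners that is Steklov isospectral to a convex domain with exactly four corners. (See Theorem~\ref{th:convex}.)
\item All the eigenvalues can be prescribed at once. Every small perturbation of this spectrum in a weighted $\ell^2$ norm is the Steklov spectrum of a convex domain. (See Theorem~\ref{th:convex}.)
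\end{itemize}

The edges in our examples are curved, and we prove only finite smoothness for them. They are $C^2$ in the convex examples. In the doubly connected example they are $C^2$ away from the corners and $C^{1,\nu}$ up to the corners, for any preassigned $\nu<1$, and two of the corners are reflex. Our results do not decide the conjecture of \cite{D2}, which concerns convex polygons and simply connected smooth domains; see Remark~\ref{rem:det}.

The construction rests on the following picture. Near the disk the eigenvalues come in pairs. The gap within a pair is linear in the even Fourier coefficients of the boundary weight, while the mean of the pair is quadratic in the coefficients. We show that the squares of the odd coefficients control all the means, provided that they are allowed to decay as slowly as they do at a corner. Treating the spectrum as an analytic map into a sequence space follows the approach of P\"oschel and Trubowitz \cite{PT} to Sturm--Liouville problems. The passage from weights to domains is classical and is also used in \cite{Ed,HST}.

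\subsection{Plan of the paper}
Section~\ref{s:prelim} introduces a family of weights with corners. In Section~\ref{s:disk} we prove the uniform expansion and invert its quadratic part. Section~\ref{s:convex} treats convex domains, and Section~\ref{s:smooth} compares domains with corners to smoothly bounded ones.

\section{Preliminaries}\label{s:prelim}

Let $\T=\R/2\pi\Z$ and $\Sigma=\T\times(0,\infty)$, with coordinate $z=s+iy$. The map $e^{iz}$ identifies $\Sigma$ with the punctured unit disk. We write $\langle\cdot\rangle$ for the mean over $\T$, and $a\lesssim b$ for $a\le Cb$. A \emph{weight} is an even, almost everywhere positive function $\rho\in L^2(\T)$ with $\langle\rho\rangle=1$. Its eigenvalues are defined by
\[
\int_\Sigma\nabla u\cdot\nabla v=\sigma\int_\T uv\rho\quad\text{for all }v,
\]
where $u$ and $v$ have finite Dirichlet integral. If $f$ maps the disk conformally onto a Lipschitz domain and $|f'(e^{i\theta})|=\rho(\theta)$, these are the Steklov eigenvalues of that domain. Let $0=\sigma_0^+<\sigma_1^+\le\cdots$ be the eigenvalues with even eigenfunctions and $\sigma_1^-\le\sigma_2^-\le\cdots$ those with odd eigenfunctions. For $k\ge1$ define the \emph{gaps} and \emph{means}
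\[
d_k=\sigma_k^--\sigma_k^+,\qquad m_k=\tfrac12(\sigma_k^++\sigma_k^-)-k .
\]

For $\rho=1$ we have $\sigma_k^\pm=k$, with eigenfunctions $e_k^+=\pi^{-1/2}e^{-ky}\cos ks$ and $e_k^-=\pi^{-1/2}e^{-ky}\sin ks$. Since $H^{1/2}(\T)\subset L^4(\T)$, each $\sigma_k^\pm$ is an analytic function of $\rho\in L^2$ near $1$. Write $h_q=\sum_{n\ge1}2h_n\cos n\theta$ with $h_n=q_n/n$. For $\rho=1+h_q$ and fixed $k$, second order perturbation theory gives $d_k=q_{2k}+O(\|h_q\|_2^2)$ and $m_k=\cM(q)_k+O(\|h_q\|_2^3)$, where
\begin{equation}\label{eq:M}
\cM(q)_k=kh_{2k}^2-k^2\sum_{l\in\Z,\ |l|\ne k}\frac{h_{|l-k|}^2}{|l|-k}
=\frac{q_{2k}^2}{8k}+\sum_{n>k,\ n\ne2k}\frac{2k^2(n-k)}{n^3(2k-n)}\,q_n^2 .
\end{equation}

\begin{nota}
Let $Y$ be the Hilbert space of real sequences with $\sum_{n\geq1} n^{3/2}x_n^2<\infty$. It contains every sequence that is $O(n^{-3/2})$. Put $s_j=j\pi/2$ for $j=0,1,2,3$. Let $X\cong\R^3\oplus Y$ be the Hilbert space of sequences
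\[
q_n=\frac12\sum_{j=0}^3\beta_j\cos ns_j+x_n,\qquad \beta_3=\beta_1,\quad x\in Y .
\]
Separating $q_1$, $(q_{2k})_{k\ge1}$ and $(q_n)_{n=3,5,\dots}$ gives $X=\R\oplus\Xe\oplus\Xo$. Here $\Xe$ is the sum of $Y$ and the $2$-periodic sequences, and $\Xo=\R\mathbf 1\oplus\Yo$, where $\Yo$ is $Y$ restricted to odd $n\geq 3$. The space $\Xo$ is a Banach algebra under termwise multiplication.
\end{nota}

We will attach to each small $q\in X$ a weight close to $1+h_q$ that has a corner of angle $\pi(1-\beta_j)$ at arc length $s_j$. To do so we fix the arc length and vary the conformal structure of $\Sigma$.

Let $t(z)$ be the distance from $z$ to the nearest $s_j$, and write $z=s_j+te^{i\vartheta}$. Let $\Gamma$ be the union of the four sectors $\Gamma_j=\{t<\frac12,\ \frac\pi3<\vartheta<\frac{2\pi}3\}$. Fix real smooth functions $\chi,\psi,\varphi$ as follows:
\begin{itemize}
\item $\chi$ is supported in $[0,\frac12)$ and equals $1$ on $[0,\frac14]$;
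\item $\psi$ is supported in $(\frac\pi3,\frac{2\pi}3)$, is symmetric about $\frac\pi2$, and has integral $\pi$;
\item $\varphi$ is supported in $(\frac12,1)$ and $\int\varphi(y)e^{-y}dy=2$.
\end{itemize}
For a field $S$ of symmetric trace-free matrices, put $Q_n(S)=\frac{n^2}{2\pi}\int_\Sigma(S_{11}+iS_{12})e^{inz}$.

\begin{defn}\label{def:A}
For small $q\in X$, let $S_\beta$ vanish outside $\Gamma$, and on $\Gamma_j$ let
\[
S_\beta=(\log b)\begin{pmatrix}\cos2\vartheta&\sin2\vartheta\\ \sin2\vartheta&-\cos2\vartheta\end{pmatrix},\qquad b=1-\beta_j\chi(t)\psi(\vartheta).
\]
Let $\dot S_\beta$ be its linear part in $\beta$. Integration in $t$ gives $Q_n(\dot S_\beta)=\frac12\sum_j\beta_j\cos ns_j+O(|\beta|e^{-cn})$, so $g=q-Q(\dot S_\beta)$ lies in $Y$. Set
\[
w=\sum_{n\ge1}\frac{g_n}n\,\varphi(ny)\cos ns,\qquad W=\diag(w,-w),\qquad A_q=\exp(S_\beta+W).
\]
\end{defn}

Thus $Q(\dot S_\beta+W)=q$. The field $A_q$ has determinant one, is invariant under the reflection $s\mapsto-s$, and equals $I$ for $y\ge1$. It is also defined, and holomorphic, for complex $q$. The field $\exp S_\beta$ gives the Dirichlet integral of the metric $dt^2+t^2b^2d\vartheta^2$, which for $t<\frac14$ is a flat sector of angle $\pi(1-\beta_j)$. With $\gamma(y)^2=\sum_{1/2<ny<1}n^{3/2}|g_n|^2$ we have $\int\gamma^2dy/y\lesssim\|q\|^2$ and
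\begin{equation}\label{eq:w}
|\nabla^mw|\lesssim y^{5/4-m}\gamma(y)\quad(m\le2),\qquad \|w(\cdot,y)\|_{L^2(\T)}\lesssim y^{7/4}\gamma(y).
\end{equation}

For real $q$, let $\Phi$ be the quasiconformal homeomorphism of $\overline\Sigma$ that fixes $0$ and carries $\int A_q\nabla u\cdot\nabla u$ to the standard Dirichlet integral. It commutes with the reflection. Put $\rho_q=(\Phi^{-1}|_\T)'$. The eigenvalues $\sigma_k^\pm(q)$ of $\rho_q$ are those of
\begin{equation}\label{eq:ev}
\int_\Sigma A_q\nabla u\cdot\nabla v=\sigma\int_\T uv\,ds .
\end{equation}

\begin{lemma}\label{lem:weight}
For small real $q$, the function $\rho_q$ is a weight with the following properties.
\begin{enumerate}
\item[(a)] $\log\rho_q(\theta)=-\sum_j\beta_j\log|e^{i\theta}-e^{i\theta_j}|+G(\theta)$, where $\theta_j=\Phi(s_j)$ and $\|G\|_{C^{1,1/8}}\lesssim\|q\|$.
\item[(b)] $\|\rho_q-1-h_q\|_{L^2}\lesssim\|q\|^{1.1}$.
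\item[(c)] The data $\beta_j$, $\theta_j$, $G\in C^0$ and $\rho_q\in L^2$ are weakly continuous functions of $q$.
\item[(d)] If $q$ has finite support, then $\rho_q$ is positive and real-analytic.
\end{enumerate}
\end{lemma}

\begin{proof}
By the analytic dependence of $\Phi$ on its Beltrami coefficient \cite{AB}, we have $\Phi=\mathrm{id}+\dot\Phi+O(\|q\|^2)$ in $C^{1/2}(\{y\le3\})$. Here $\dot\Phi$ is linear in $q$, bounded, and real on $\T$, and $-2\bar\pa\dot\Phi=S_{11}+iS_{12}$ for $S=\dot S_\beta+W$.

(a) Near $s_j$, the function $\zeta=(t\exp(i\int_0^\vartheta b))^{1/(1-\beta_j)}$ is a conformal coordinate for $\exp S_\beta$. By \eqref{eq:w}, the Beltrami coefficient $\mu$ of $A_q$ in this coordinate satisfies $|\nabla_\zeta^m\mu|\lesssim\|q\|(\Im\zeta)^{9/8-m}$ for $m\le2$. Its extension by reflection therefore has norm $O(\|q\|)$ in $C^{1,1/8}$. The function $f=\Phi-s_j-\zeta$ is uniformly $O(\|q\|)$ and solves $\bar\pa f-\mu\pa f=\mu$. By the Schauder estimates it is $O(\|q\|)$ in $C^{2,1/8}$. The same argument applies in the coordinate $z$ away from the $s_j$. Since $s-s_j=\sgn(\zeta)|\zeta|^{1-\beta_j}$ on the boundary, (a) follows.

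(b) Stokes' theorem gives $q_n=Q_n(S)=\frac{in^2}{2\pi}\int_\T\dot\Phi e^{ins}ds$, so $-\dot\Phi'=h_q$ on $\T$. Also $\Phi^{-1}=\mathrm{id}-\dot\Phi+O(\|q\|^{3/2})$ on $\T$. Hence $\rho_q-1-h_q$ is $O(\|q\|^{3/2})$ in $H^{-1}$. By (a) it is $O(\|q\|)$ in $H^{1/4}$, and we interpolate.

(c) By \eqref{eq:w}, weak convergence of $q$ implies uniform convergence of $A_q$, and hence of $\Phi|_\T$. The bound in (a) supplies the compactness needed for the rest.

(d) In this case $A_q=I$ near $\T$, so $\Phi$ extends conformally across $\T$.
\end{proof}

Finally, we recall the sloping beach solutions of Peters. The statement below is \cite[Theorem 2.1]{LPPS1} for the half-angle $\alpha/2$, after even or odd reflection in the bisector.

\begin{thm}[\cite{Pe,LPPS1}]\label{th:peters}
Let $0<\alpha\le\pi$ and $\tau=\frac\pi4(\frac\pi\alpha-1)$. In the infinite sector of angle $\alpha$ there are bounded harmonic functions $U^+$ and $U^-$, respectively even and odd about the bisector, with $\pa_nU^\pm=U^\pm$ on the sides. Let $x$ and $y$ be the coordinates along one side and normal to it. In the half of the sector next to that side,
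\[
U^+=e^{-y}\cos(x+\tau)+R^+,\qquad U^-=e^{-y}\sin(x-\tau)+R^-,
\]
where $|R^\pm|+t|\nabla R^\pm|\le C_\alpha t^{-1}$ at distance $t\ge1$ from the vertex.
\end{thm}

\section{The spectrum near the disk}\label{s:disk}

\subsection{A uniform expansion}
We write $d(q)$ and $m(q)$ for the gaps and means of $\rho_q$.

\begin{prop}\label{prop:analytic}
The map $q\mapsto(d(q),m(q))$ is real-analytic from a neighborhood of $0$ in $X$ to $\Xe\times Y$. In the norms of these spaces,
\[
d(q)=(q_{2k})_{k\geq 1}+O(\|q\|^2),\qquad m(q)=\cM(q)+O(\|q\|^3).
\]
\end{prop}

The proof uses three lemmas. Fix a parity and $k\ge1$, and write $e=e_k^\pm$, $M=A_q-I$ and $\sigma=k+\delta$ with $|\delta|\le\frac14$. We allow complex $q$ and $\delta$. All constants are independent of $k$.

For vector fields put $(f,f')=\int_\Sigma f\cdot f'$, without conjugation. Given $f$, let $u$ solve $(\nabla u,\nabla v)-\sigma\int_\T uv=(f,\nabla v)$, where the boundary values of $u$ and of the test functions $v$ are orthogonal to $e_k^+$ and $e_k^-$. Set $\cG f=\nabla u$. If $\Pi$ is the orthogonal projection onto gradients, then
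\[
\cG=\Pi+\sum_{l\ge1,\ \pm}\frac{\sigma}{l(l-\sigma)}\nabla e_l^\pm\otimes\nabla e_l^\pm+\frac1\delta\sum_\pm\nabla e_k^\pm\otimes\nabla e_k^\pm .
\]
This operator is symmetric and holomorphic in $\delta$. With $\bn=(1,i)$, the kernel of $\cG-\Pi$ is
\[
\kappa(z-\bar z')\,\bn\otimes\bar\bn+\kappa(z'-\bar z)\,\bar\bn\otimes\bn,\qquad
\kappa(\zeta)=\frac{k^2e^{ik\zeta}}{2\pi\delta}+\frac\sigma{2\pi}\sum_{l\ge1}\frac{le^{il\zeta}}{l-\sigma}.
\]
Let $|\delta|=\frac14$, $0<\Re\zeta<2\pi$ and $0<\Im\zeta<4$. Applying the residue theorem to $xe^{ix\zeta}/\big((x-\sigma)(e^{2\pi ix}-1)\big)$ in the sector $|\arg x|<\frac\pi4$, on whose sides $|x-\sigma|\gtrsim k$, we find
\begin{equation}\label{eq:kernel}
\kappa(\zeta)=\frac{k^2e^{ik\zeta}}{2\pi\delta}-\frac{i\sigma^2e^{i\sigma\zeta}}{e^{2\pi i\delta}-1}+O\big(\dist(\zeta,2\pi\Z)^{-2}\big).
\end{equation}
The first two terms contribute a kernel that is $O(k^2e^{-k(y+y')})$. The operator $\Pi$ and the contribution of the error term are bounded on $L^2(\{y<3\})$, both without a weight and with the weight $t^{3/2}$. For $\Pi$, which is a singular integral after reflection, this is the boundedness of singular integrals with power weights \cite{St}. For the half-plane kernel $|z-\bar z'|^{-2}$ it follows from Schur's test with the function $(|z|y)^{-1/2}$.

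For $f$ supported in $y\le1$ and $a\in\{0,\frac34\}$, put $\|f\|_{(a)}=\|(1+kt)^af\|_2+\|ke^{-ky}f\|_1$. We have shown that on $y<3$,
\begin{equation}\label{eq:ER}
\cG f=E+R,\qquad |E|\lesssim\|f\|_{(a)}\,ke^{-ky},\qquad\|(1+kt)^aR\|_2\lesssim\|f\|_{(a)} .
\end{equation}
By Cauchy's formula this holds for all $|\delta|\le\frac14$. Since $|M|\lesssim\|q\|(1_\Gamma+y^{5/4})$, direct integration and \eqref{eq:ER} give
\begin{equation}\label{eq:born}
\big\||M|ke^{-ky}\big\|_{(3/4)}\lesssim\|q\|,\qquad
\|M\cG f\|_{(a)}\lesssim\|q\|\,\|f\|_{(a)},\qquad
|(f,\cG f')|\lesssim\|f\|_{(0)}\|f'\|_{(0)} .
\end{equation}
Thus for $q$ in a complex ball that does not depend on $k$ we may define
\[
F=\nabla e-\cG(1+M\cG)^{-1}M\nabla e,\qquad T_k(\delta,M)=(\nabla e,MF).
\]
Then $F=\nabla e-\cG MF$ and $\|MF\|_{(3/4)}+|T_k|\lesssim\|q\|$. On a smaller ball, $T_k$ is $\frac12$-Lipschitz on $|\delta|\le\frac18$, and the equation $\delta=T_k(\delta,M)$ has a unique solution. This solution is holomorphic in $q$ and is $O(\|q\|)$.

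\begin{lemma}\label{lem:fesh}
For small real $q$, this solution is $\sigma_k^\pm(q)-k$. The corresponding eigenfunction $u$ of \eqref{eq:ev} can be normalized so that
\[
\|u-e\|_{L^2(\T)}\lesssim\|q\|,\qquad\sup_{y\ge3/2}|u|\lesssim\|q\|k^{-3/4}+e^{-k/2},\qquad\int_{y<1}|u|\lesssim k^{-3/4}.
\]
If $q$ has a fixed finite support, then $|\sigma_k^\pm(q)-k|\lesssim\|q\|e^{-ck}$.
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction of the given parity with eigenvalue $k+\delta$, $|\delta|\le\frac14$, and let $c_0=\int_\T ue$. Then $\nabla u=c_0\nabla e-\cG M\nabla u$. By \eqref{eq:born}, $c_0\ne0$. Taking $c_0=1$ gives $\nabla u=F$, and testing \eqref{eq:ev} against $e$ gives $\delta=T_k(\delta,M)$. In particular $|\delta|<\frac18$. By continuity along the segment from $0$ to $q$, the eigenvalue $\sigma_k^\pm(q)$ is of this form.

For $l\ne k$, the coefficient of $e_l^\pm$ in $u|_\T$ is $(MF,\nabla e_l^\pm)/(\sigma-l)$. Both $|M|^{1/2}F$ and $|M|^{1/2}\nabla e_l^\pm$ are $O(\|q\|^{1/2})$ in $L^2$, and $\int_\T u=0$. This gives the first bound.

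Test functions that depend only on $y$ show that the vertical component of $A_q\nabla u$ has mean zero at each height. Hence $|\int_\T u(s,1)\,ds|\le\|MF\|_1\lesssim\|q\|k^{-3/4}$. By \eqref{eq:ER}, the $L^2$ norm of $F$ on $1<y<2$ is $O(\|q\|k^{-3/4}+ke^{-k})$. As $u$ is harmonic for $y>1$, the second bound follows from the Poincar\'e inequality and the maximum principle. The third follows from the second and $\int_{y<2}y|F|\lesssim k^{-3/4}$.

Finally, $|T_k|\lesssim\|M\nabla e\|_{(0)}$, and $M$ vanishes near $\T$ if $q$ has finite support.
\end{proof}

We next treat the case $g=0$, in which $M=M_\beta:=\exp S_\beta-I$. Let $\tau_j$ be the phase in Theorem~\ref{th:peters} for $\alpha=\pi(1-\beta_j)$. Consider functions $p$ on $\T$ that satisfy $p''=-\sigma^2p$ away from the $s_j$ and that near $s_j$ are linear combinations of
\[
\cos(|x|+\tau_j)\quad\text{and}\quad\sgn(x)\sin(|x|-\tau_j),\qquad x=\sigma(s-s_j).
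\]
The one-sided limits of $(p,p'/\sigma)$ for these two functions are $(\cos\tau_j,\mp\sin\tau_j)$ and $(\mp\sin\tau_j,\cos\tau_j)$. Between consecutive points $s_j$, this vector is rotated through the angle $\pi\sigma/2$. The existence of a non-zero even $p$ is therefore an analytic equation in $(\sigma,\beta)$ that is $2$-periodic in $\sigma$ and reduces to $\sin\pi\sigma=0$ at $\beta=0$. Denote its root near $k$ by $k+\delta_k(\beta)$. The function $\delta_k$ is holomorphic and depends only on the parity of $k$.

Exchanging the two components of the vector interchanges the even and odd data and reverses the rotations. So an odd $p$ exists at $\sigma$ exactly when an even one exists at $-\sigma$. The root near $k$ for odd $p$ is thus $k-\delta_k(\beta)$.

For real angles, estimates like the following are proved in \cite{GMW}. We need uniformity for complex $\beta$.

\begin{lemma}\label{lem:model}
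If $g=0$, then $|\sigma_k^\pm-k\mp\delta_k(\beta)|\lesssim k^{-3/2}$, uniformly for small complex $\beta$.
\end{lemma}

\begin{proof}
First let $\beta\in[0,\beta_*]^3$ with $\beta_*$ small. Put $\sigma=k\pm\delta_k(\beta)$ and choose $p=e|_\T+O(|\beta|)$ as above. In the flat sector at $s_j$, let $U$ be the combination of $U^+$ and $U^-$, dilated by $\sigma$, whose leading term on the two sides is $p$. Set
\[
v=\chi(2t)U+(1-\chi(2t))\chi(10y)e^{-\sigma y}p(s).
\]
The second term is supported outside $\Gamma$. The function $v$ satisfies $\pa_nv=\sigma v$ on $\T$ away from the $s_j$. By Theorem~\ref{th:peters}, $\operatorname{div}(A_q\nabla v)$ is $O_\beta(k^{-1})$, and it is supported in $y<1$. Since $v$ is bounded, a logarithmic cutoff at the $s_j$ shows that $v$ has finite energy and justifies Green's formula. For the eigenfunction $u$ of Lemma~\ref{lem:fesh} we obtain
\[
|\sigma_k^\pm-\sigma|\,\Big|\int_\T uv\Big|\le C_\beta k^{-1}\int_{y<1}|u| .
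\]
The first integral exceeds $\frac12$ for large $k$. Hence $f_k(\beta):=\sigma_k^\pm-k\mp\delta_k(\beta)$ is $O_\beta(k^{-7/4})$.

The functions $\log|f_k|/\log k$ are plurisubharmonic and negative near the closed polydisk of radius $\beta_*$. Their upper limit is at most $-\frac74$ on $[0,\beta_*]^3$. In the disk slit along $[0,\beta_*]$, the harmonic measure of the slit tends to $1$ at the origin. Use the sub-mean value inequality for this measure in each variable, and then Fatou's lemma. This shows that the upper limit is at most $-\frac85$ on a neighborhood of $0$. Hartogs' lemma now gives the uniform bound on a smaller neighborhood.
\end{proof}

\begin{lemma}\label{lem:edges}
The sequence $\big(T_k(\delta,M)-T_k(\delta,M_\beta)\big)_{k\geq1}$ has bounded $Y$ norm, uniformly for $|\delta|\le\frac14$ and small complex $q$.
\end{lemma}

\begin{proof}
By the maximum principle we may take $|\delta|=\frac14$. Let $N=M-M_\beta$, so that $N=W+O(1_\Gamma|w|+|w|^2)$. Let $F$ be the field associated with $M_\beta$. The resolvent identity gives
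\[
T_k(\delta,M)-T_k(\delta,M_\beta)=(F,NF)-\big(NF,\cG(1+M\cG)^{-1}NF\big).
\]
By \eqref{eq:w} and \eqref{eq:ER}, $\|NF\|_{(0)}\lesssim k^{-3/4}$. So the last term is $O(k^{-3/2})$.

For the first term we refine \eqref{eq:ER}, using that $M_\beta F$ is supported in $\Gamma$. Let $z'\in\Gamma_j$ and $\zeta=z-\bar z'$. The exponential in \eqref{eq:kernel} factors as
\[
e^{i\sigma\zeta}=e^{ik(z-\bar z')}\,e^{i\delta(z-s_j)}\,e^{i\delta(s_j-\bar z')},\qquad 0<s-s_j<2\pi,
\]
unless $\dist(s,s_j)\le y'$. In the excluded case both sides are $O(e^{-kt(z)/2}e^{-ky'/2})$, so the discrepancy can be absorbed in $R$. The term with $\zeta=z'-\bar z$ is treated in the same way. Thus $F=E+R$ with $\|(1+kt)^{3/4}R\|_2\lesssim1$, where $E$ is a linear combination, with bounded coefficients, of finitely many fields
\[
k\,a(z)e^{ikz}\bn\quad\text{and}\quad k\,a(z)e^{-ik\bar z}\bar\bn .
\]
The functions $a$ are bounded and do not depend on $k$.

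Put $\gamma_k^2=\sum_nn^{3/2}|g_n|^2\min(k/n,n/k)^{1/2}$. Then $\sum_k\gamma_k^2/k\lesssim1$ and $\gamma(y)\lesssim\gamma_k\max(ky,1/(ky))^{1/4}$. By \eqref{eq:w}, each of the quantities
\[
\sup|w|(1+kt)^{-3/2},\qquad\|wke^{-ky}\|_2,\qquad\int_\Gamma|w|k^2e^{-2ky}
\]
is $O(k^{-5/4}\gamma_k)$. So is $(F,NF)-(E,WE)$, and this sequence is bounded in $Y$.

Since $W$ is trace-free, $\bar\bn\cdot W\bn=0$. Hence $(E,WE)$ is a bounded combination of integrals $I_k=k^2\int_\Sigma a\,w\,e^{\pm2iks-2ky}$, with $a$ bounded and independent of $k$. The Cauchy--Schwarz inequality in $y$ and Bessel's inequality in $s$ give
\[
\sum_kk^{3/2}|I_k|^2\lesssim\int_0^1\|w(\cdot,y)\|_2^2\,y^{-9/2}dy\lesssim\int_0^1\gamma(y)^2\frac{dy}y\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
By the Lipschitz bound on $T_k$ and Lemma~\ref{lem:model},
\[
|\sigma_k^\pm(q)-k\mp\delta_k|\le2\,|T_k(\pm\delta_k,M)-T_k(\pm\delta_k,M_\beta)|+Ck^{-3/2}.
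\]
For given $\beta$, the sequence $\delta_k$ takes only two values. Lemma~\ref{lem:edges} therefore shows that $(\sigma_k^\pm(q)-k\mp\delta_k(\beta))_k$ is bounded in $Y$ on a complex ball. Its coordinates are holomorphic, so it is a holomorphic map. The terms $\pm\delta_k$ cancel in $m$ and contribute the periodic part $-2\delta_k(\beta)$ to $d$. The Taylor coefficients can be computed for each $k$ separately, using Lemma~\ref{lem:weight}(b) and \eqref{eq:M}.
\end{proof}

\subsection{Control of the means}
The odd entries of $q$ contribute $\cA p$ to $\cM(q)$, where $p_n=q_n^2$ for $n=3,5,\dots$ and
\[
(\cA p)_k=\frac18\sum_{J}\frac{(k/J)^2(2-k/J)_+}{k-J}\,p_{2J},\qquad J=\tfrac32,\tfrac52,\dots .
\]
The entry $q_1$ does not contribute. By Proposition~\ref{prop:analytic}, $\cA\mathbf 1\in Y$. Put $\cI(m)=\sum_km_k/k$.

\begin{prop}\label{prop:A}
The operator $\cA:\Xo\to Y$ is an isomorphism. Moreover, $\cI(\cA\mathbf 1)<0$ and $\cI(\cA p)=\cI(\cA\mathbf 1)\lim_np_n$.
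\end{prop}

\begin{proof}
\emph{Step 1: $\cA:\Yo\to Y$ is Fredholm of index $-1$.} This is in the spirit of the symbol calculus of Gohberg and Krupnik \cite{GK}; we give a direct argument. After removing the weights, $8\cA$ becomes the operator $B_\omega$ on $\ell^2$ with matrix $\omega(k/J)/(k-J)$, for $\omega=\omega_0(x):=x^{11/4}(2-x)_+$.

For $\omega_1(x)=2x/(x+1)$ the matrix is $\frac1{k-J}+\frac1{k+J}=2\int_0^\pi\sin kx\cos Jx\,dx$. If the column $J=\frac12$ were included, this would be $\pi$ times an orthogonal matrix. So $B_{\omega_1}$ has index $-1$. It now suffices to show that $B_\omega$ is semi-Fredholm for each convex combination $\omega$ of $\omega_0$ and $\omega_1$.

The continuous operator with kernel $\omega(x/x')/(x-x')$ on $L^2(\R_+)$ is a Mellin multiplier with symbol
\[
S(\xi)=\mathrm{p.v.}\int_{\R}\phi(e^u)e^{i\xi u}du,\qquad\phi(x)=\frac{\sqrt x\,\omega(x)}{x-1}.
\]
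The function $\phi$ decreases on $(0,1)$ and is non-increasing on $(1,\infty)$. For $\omega_0$ on $(1,2)$ this follows from $\frac{13}{4x}<4\le\frac1{2-x}+\frac1{x-1}$, and the other cases are immediate. Thus $\phi(e^u)-\phi(e^{-u})$ decreases strictly to $0$ on $u>0$, and it is asymptotic to $2/u$ at $0$. It follows that $\Im S(\xi)\ne0$ for $\xi\ne0$, and that $\Im S\to\pm\pi$ at $\pm\infty$. Also $S(0)>0$, since it equals $\pi$ for $\omega_1$ and $\int_0^2x(2-x)\frac{x^{5/4}-1}{x-1}\,dx$ for $\omega_0$. So the continuous operator is bounded below.

Write $B_\omega=\mathsf H+K$, where $\mathsf H$ has matrix $1/(k-J)$. The kernel $K(x,x')$ is $O((x+x')^{-1})$ and its gradient is $O((x+x')^{-2})$. In particular $B_\omega$ is bounded. If $k$ is allowed to range over $\Z$, then $\mathsf H$ is the Fourier multiplier $-i\pi\sgn\xi$ on $(-\pi,\pi)$.

Suppose that $B_\omega$ is not semi-Fredholm. Then there are unit vectors $b^{(i)}$ that tend weakly to $0$ and satisfy $B_\omega b^{(i)}\to0$. Let $\pa$ denote the difference operator. Both $\pa K$ and the rows $k\le0$ of $\pa\mathsf H$ are Hilbert--Schmidt. Hence $\pi\|\pa b^{(i)}\|=\|\pa\mathsf Hb^{(i)}\|\to0$, so the Fourier transforms of the $b^{(i)}$ concentrate at $\xi=0$. Now regard sequences as step functions on unit intervals centered at their indices. On the $b^{(i)}$, the discrete and continuous Hilbert transforms differ by $o(1)$, because their multipliers agree on $(-\pi,\pi)$. The discrete and continuous versions of $K$ differ by a Hilbert--Schmidt operator. So the continuous operator sends $b^{(i)}$ to $0$, a contradiction.

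\emph{Step 2: $\cA$ is injective on $\Yo$.} Put $x_J=p_{2J}/(8J)$, a summable sequence. Then
\[
\frac{(\cA p)_k}k=\sum_JV_J(k)x_J,\qquad V_J(k)=\frac1{k-J}-\frac{k-J}{J^2}\quad(0\le k\le2J),
\]
with $V_J(k)=0$ for $k>2J$. The differences $D_J(k)=V_J(k+1)-V_J(k)$, $k\ge0$, have sum zero. They are all non-positive except for $D_J(J-\frac12)\in(0,4]$, and $D_J(0)<0$. If $\cA p=0$, then $\sum_JD_J(k)x_J=0$ for each $k\ge1$. Isolate the term $J=k+\frac12$, take absolute values, and sum over $k$. This gives
\[
\sum_JD_J(J-\tfrac12)|x_J|\le\sum_J\big(D_J(J-\tfrac12)-|D_J(0)|\big)|x_J|,
\]
so $x=0$.

\emph{Step 3.} Since $V_J$ is odd about $J$, we have $\cI\circ\cA=0$ on finitely supported sequences, and hence on $\Yo$. By Steps 1 and 2, $\cA$ maps $\Yo$ bijectively onto $\ker\cI$. All the partial sums $\sum_{k\le n}V_J(k)$ are non-positive, and $V_J(k)\le-k/J^2$ for $k<J$. Therefore
\[
\sum_{k\le n}\frac{(\cA\mathbf 1)_k}k\le-\sum_{J>n}\frac{n^2}{16J^3}\le-c<0
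\]
for all $n$. Thus $\cI(\cA\mathbf 1)<0$, and the proposition follows.
\end{proof}

\section{Curvilinear triangles and quadrilaterals}\label{s:convex}

\begin{thm}\label{th:convex}
There exist $c>0$ and a convex domain $\Om$ with exactly three corners and $C^2$ edges that have the following property. Let $\lambda_1\le\lambda_2\le\cdots$ be the positive Steklov eigenvalues of $\Om$. Every real sequence with $\sum_jj^{3/2}(\lambda_j'-\lambda_j)^2<c$ is the sequence of positive Steklov eigenvalues of a convex domain with exactly four corners and $C^2$ edges. In particular, $\Om$ is Steklov isospectral to such a domain.
\end{thm}

\begin{proof}
Let $q\in X$ be small, with all $\beta_j\ge0$. In the notation of Lemma~\ref{lem:weight}(a), let $U$ be holomorphic in the disk with $\Re U=G$ on the circle. Define $f$ by
\[
f'(\zeta)=e^{U(\zeta)}\prod_j(1-\zeta e^{-i\theta_j})^{-\beta_j}.
\]
Then $|f'|=\rho_q$ on the circle. Since $U'=O(\|q\|)$, we have $\Re(1+\zeta f''/f')\ge1-\frac12\sum_j\beta_j+\Re(\zeta U')>0$. So $f$ is a conformal map onto a convex domain $\Om_q$. The curvature of its boundary is $(1-\frac12\sum_j\beta_j+\Re(\zeta U'))/\rho_q$, which extends continuously to each closed edge. The corners are the points $f(e^{i\theta_j})$ with $\beta_j>0$.

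Let $q^*$ and $q^{**}$ be the periodic sequences with $\beta=(2,2,0,2)$ and $\beta=(3,1,1,1)$. For $n\equiv1,2,3,0\pmod 4$ their values are $1,-1,1,3$ and $1,1,1,3$, respectively. Thus $q^{**}_n=|q^*_n|$. By Proposition~\ref{prop:analytic},
\[
\Theta_\ep(q)=\big(\ep^{-1}d(\ep q),\ \ep^{-2}m(\ep q)\big)\longrightarrow\Theta_0(q)=\big((q_{2k})_k,\ \cM(q)\big)
\]
in $C^1$ on bounded sets as $\ep\to0$. Keep $q_1$ fixed. The derivative of $\Theta_0$ at $q^{**}$ is then triangular, with diagonal blocks the identity of $\Xe$ and $2\cA$. It is invertible by Proposition~\ref{prop:A}. Choose a neighborhood of $q^{**}$ on which all $\beta_j>0$. By the inverse function theorem, for all small $\ep$ its image under $\Theta_\ep$ contains a fixed ball about $\Theta_0(q^{**})$.

Take $\Om=\Om_{\ep q^*}$, with gaps $d_k$ and means $m_k$. Its positive eigenvalues are $k+m_k\pm\frac12|d_k|$, and $|d_k|=(-1)^kd_k$. The pair $(\ep^{-1}|d|,\ep^{-2}m)$ tends to $\Theta_0(q^{**})$ as $\ep\to0$. Fix $\ep$ so small that this pair lies in the interior of the ball. The pair formed in the same way from $(\lambda_j')$ also lies in the ball if $c$ is small. It therefore equals $\Theta_\ep(q)$ for some $q$ with all $\beta_j>0$, and $\Om_{\ep q}$ is the required domain.
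\end{proof}

\section{Smoothly bounded domains}\label{s:smooth}

\begin{thm}\label{th:main}
Let $0<\nu<1$. There exist bounded, doubly connected planar domains $\Om$ and $\Om'$ with the same Steklov spectrum, including multiplicities, such that:
\begin{enumerate}
\item[(a)] The boundary of $\Om$ is real-analytic.
\item[(b)] Each boundary component of $\Om'$ has exactly two corners, whose angles $\alpha<\pi<\alpha'$ satisfy $\frac1\alpha+\frac1{\alpha'}=\frac2\pi$. The edges are $C^2$ away from the corners and $C^{1,\nu}$ up to the corners.
\end{enumerate}
\end{thm}

Both domains will be small perturbations of a circular annulus with radii $r$ and $1$. We first choose $r$ small, and then let the size $\ep$ of the perturbation tend to zero.

\subsection{Weighted cylinders}
Let $L_0=\log(1/r)$. Given $Z=(q^0,q^1,\eta)\in X^2\times\R$ and small $\ep>0$, put $L=L_0+\ep^2\eta$ and $\rho_i=\rho_{\ep q^i}$. We consider the Steklov problem on $\T\times(0,L)$ with density $\rho_0$ at $y=0$ and density $r\rho_1$ at $y=L$.

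Let $U$ be the holomorphic function on this cylinder that has mean zero and whose real part on the two ends is $\log\rho_i-\langle\log\rho_i\rangle$. Define
\[
c_1=L-L_0+\langle\log\rho_1\rangle-\langle\log\rho_0\rangle,\qquad c_2=\frac1{2\pi}\int_{\T+i}e^{iz+U(z)}dz .
\]
The number $c_2$ is real by symmetry. Since $\langle\rho_i\rangle=1$, Lemma~\ref{lem:weight} gives $\langle\log\rho_i\rangle=-\frac12\ep^2\langle h_{q^i}^2\rangle+o(\ep^2)$. Linearizing $c_2$ as well, we find that, uniformly for bounded $Z$,
\begin{equation}\label{eq:c}
\ep^{-2}c_1\to\hat c_1=\eta+\sum_n\frac{(q_n^0)^2-(q_n^1)^2}{n^2},\qquad
\ep^{-1}c_2\to\hat c_2=\frac{2r}{1-r^2}\,(q_1^1-rq_1^0).
\end{equation}

\begin{lemma}\label{lem:planar}
Let $Z$ be bounded and $\ep$ small. If $c_1=c_2=0$, then the weighted cylinder has the Steklov spectrum of a doubly connected planar domain. This domain has a corner of angle $\pi(1-\beta_j)$ for each non-zero parameter $\beta_j$ of $\ep q^0$ and $\ep q^1$, and no other corners. Its edges have the regularity stated in Theorem~\ref{th:main}(b). Its boundary is real-analytic if $q^0$ and $q^1$ have finite support.
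\end{lemma}

\begin{proof}
Since $c_2=0$, the function $i\exp(iz+U+\langle\log\rho_0\rangle)$ has a primitive $f$ on the cylinder. Since $c_1=0$, we have $|f'|=\rho_0$ on one end and $|f'|=r\rho_1$ on the other.

Regard $f$ as a function of $\zeta=e^{iz}$ on the closed annulus. By Lemma~\ref{lem:weight}(a), $\arg(df/d\zeta)=O(\ep)$, and $f-\zeta$ is uniformly close to a constant. The second fact shows that $f$ separates points that are not close together. Nearby points can be joined in the annulus by a path whose direction varies by less than $\frac\pi4$, so the first fact shows that $f$ separates them too. Thus $f$ is injective.

Near $y=0$, the function $U+\sum_j\beta_j\log(1-e^{i(z-\theta_j)})$ is $C^{1,1/8}$, and the same holds with the obvious changes near $y=L$. This gives the angles. It also shows that the curvature is continuous away from the corners and is $O(1/\rho_i)$. For small $\ep$ the curvature is therefore in $L^{1/(1-\nu)}$ with respect to arc length, so the closed edges are $C^{1,\nu}$. The last statement follows from Lemma~\ref{lem:weight}(d).
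\end{proof}

When $\rho_0=\rho_1=1$, the problem in the Fourier mode $\pm l$ is the eigenvalue problem for
\[
D_l=\frac l{\sinh lL}\begin{pmatrix}\cosh lL&-r^{-1/2}\\-r^{-1/2}&r^{-1}\cosh lL\end{pmatrix},\qquad l\ge0,
\]
where the prefactor is $1/L$ for $l=0$. We index rows and columns by $0$ and $1$. At $L=L_0$, let $\lambda_{0,l}<\lambda_{1,l}$ be the eigenvalues, with eigenvectors $v_{0,l}=(\cos\vartheta_l,\sin\vartheta_l)$ and $v_{1,l}=(-\sin\vartheta_l,\cos\vartheta_l)$. Then
\begin{equation}\label{eq:round}
\begin{gathered}
\lambda_{0,0}=0,\qquad\lambda_{1,0}=\frac{1+r}{rL_0},\qquad\tan\vartheta_0=\sqrt r,\\
\lambda_{i,l}=r^{-i}l\,(1+O(r^{2l})),\qquad\vartheta_l=2r^{l+1/2}(1+O(r))\qquad(l\ge1).
\end{gathered}
\end{equation}
Call $r$ \emph{good} if $1/r\in\Z+\sqrt2$ and $\dist(\lambda_{1,0},\Z)\ge\frac14$. There are arbitrarily small good radii, because along $1/r\in\Z+\sqrt2$ the number $\lambda_{1,0}$ tends to infinity with increments tending to zero. Since $\dist(l\sqrt2,\Z)\ge1/(4l)$, small good radii satisfy
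\begin{equation}\label{eq:gap}
|\lambda_{0,k}-\lambda_{1,l}|\gtrsim(1+l)^{-1}\qquad(k,l\ge0),
\end{equation}
uniformly in $r$. In particular, the eigenvalues are simple within each parity. From now on $r$ is small and good.

For $k\ge1$, the eigenvalue $\lambda=\lambda_{i,k}$ splits into an even and an odd eigenvalue. Write $v=v_{i,k}$, $\bh_n=n^{-1}\diag(q_n^0,q_n^1)$ and $\bh_0=0$. As in \eqref{eq:M}, the gap of this pair is $\ep\hat d_{i,k}+o(\ep)$ and its average is $\lambda+\ep^2\hat m_{i,k}+o(\ep^2)$, where
\begin{equation}\label{eq:hat}
\begin{split}
\hat d_{i,k}&=2\lambda\,v^T\bh_{2k}v,\\
\hat m_{i,k}&=\eta\,\pa_L\lambda+\lambda(v^T\bh_{2k}v)^2-\lambda^2\sum_{l\in\Z\setminus\{k\}}v^T\bh_{|l-k|}(D_{|l|}-\lambda)^{-1}\bh_{|l-k|}v .
\end{split}
\end{equation}
For $l=-k$, the inverse is taken on $v^\perp$ and extended by zero. The even eigenvalue $\lambda_{1,0}$ moves by $\ep^2\hat m_{1,0}+o(\ep^2)$, with $\hat m_{1,0}$ given by the same formula. We collect these quantities in
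\[
\Psi_0(Z)=\big((\hat d_{i,k})_{k\ge1},\ (\hat m_{i,k})_{k\ge1},\ \hat m_{1,0},\ \hat c_1,\ \hat c_2\big).
\]

For fixed $r$, we have
\begin{equation}\label{eq:tail}
\hat d_{i,k}=r^{-i}q^i_{2k}+O(k^{-2}),\qquad\hat m_{i,k}=r^{-i}\cM(q^i)_k+O(k^{-2}).
\end{equation}
Indeed, $D_l-\diag(l,l/r)$ decays exponentially in $l$, and all the inverses in \eqref{eq:hat} are $O(k)$ by \eqref{eq:gap}. For $|l|\le ck$, both the inverse and $\bh_{|l-k|}$ are $O(1/k)$. The resolvent identity now gives \eqref{eq:tail}. Consequently, $\Psi_0$ is a continuous polynomial map into $\Xe^2\times Y^2\times\R^3$.

\subsection{Isospectrality to second order}

\begin{prop}\label{prop:limit}
For every sufficiently small good $r$ there exist $Z,Z'\in X^2\times\R$ such that:
\begin{enumerate}
\item[(a)] $\Psi_0(Z)=\Psi_0(Z')$ and $\hat c_1(Z)=\hat c_2(Z)=0$;
\item[(b)] both sequences in $Z$ have finite support, while the odd entries of both sequences in $Z'$ have positive limits;
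\item[(c)] the derivative of $\Psi_0$ at $Z'$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:round}, $\hat d$ is an invertible linear function of the even entries. We set these entries equal to zero and take $q_1^1=rq_1^0$, so that $\hat d$ and $\hat c_2$ vanish. The other components of $\Psi_0$, rescaled as
\[
\big((\hat m_{0,k})_{k\geq1},\ (r\hat m_{1,k})_{k\geq1},\ \hat m_{1,0}/\lambda_{1,0},\ \hat c_1/L_0\big)\in Y^2\times\R^2,
\]
form a linear function $\cL_r(P,x)$ of $P=(p^0,p^1,\xi,\tilde\eta)\in\Xo^2\times\R^2$ and $x\in\Xo$, where
\[
p_n^i=(q_n^i)^2,\qquad x_n=q_n^0q_n^1\quad(n=3,5,\dots),\qquad\xi=(q_1^0)^2/L_0,\qquad\tilde\eta=\eta/L_0 .
\]

\emph{Step 1: as $r\to0$, the operator $\cL_r$ converges in norm to}
\[
\cL_0P=(\cA p^0,\ \cA p^1,\ -\tilde\eta,\ \tilde\eta+\xi).
\]
Consider the row $(i,k)$ with $k\ge1$, and put $\mu=r^i\lambda_{i,k}$. It is a sum over $l$, with $n=|l-k|$ odd, of the terms $-\mu^2v^T\bh_n(r^iD_{|l|}-\mu)^{-1}\bh_nv$, together with $\eta\,O(k^2r^{k-1/2})$. By \eqref{eq:gap} the inverses have norm $O(k/r)$. Replacing $v$ by the $i$th coordinate vector therefore changes the coefficients by $O(k^3r^{k-1/2})$ in total.

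What remains involves the $(i,i)$ entry of the inverse. Writing $l$ for $|l|$, this entry is
\[
\frac1{r^i\lambda_{i,l}-\mu}+\frac{r^i(\lambda_{i,l}-\lambda_{1-i,l})\sin^2\vartheta_l}{(r^i\lambda_{1-i,l}-\mu)(r^i\lambda_{i,l}-\mu)} .
\]
If we replace it by $1/(l-k)$ and replace $\mu^2$ by $k^2$, we obtain $\cA p^i$. For $l\ge1$ we have $n\ge|k-l|\ge k/(2l)$, so the error in the coefficient of $(q_n^i)^2$ is
\[
O\Big(\frac{k^3r^{2k}}{n^2}+\frac{l^5r^{2l}}{k^2}+\frac{l^4r^{2l}}{k\,|\lambda_{1-i,l}-\lambda_{i,k}|}\Big).
\]
By \eqref{eq:gap}, the last term has $Y$ norm $O(l^5r^{2l})$ as a sequence in $k$. Summed over $l$, all these errors are $O(r^2)$ in $Y$. For $l=0$ we have $n=k$, and the entry equals $-\mu^{-1}+\big(L_0\mu(r^i\lambda_{1,0}-\mu)\big)^{-1}$. The error is then
\[
O\big(r^{2k}+(L_0k\,|r^i\lambda_{1,0}-\mu|)^{-1}\big),
\]
which is $O(1/L_0)$ in $Y$. For $n=1$ this last error is $O(r)$ if $i=0$, and it multiplies $(q^1_1)^2=r^2(q^0_1)^2$ if $i=1$. So the coefficients of $\xi$ and $\tilde\eta$ in these rows are $O(L_0\sqrt r)$ in $Y$.

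With $\lambda=\lambda_{1,0}$, the third component of $\cL_r$ is
\begin{equation}\label{eq:radial}
-\tilde\eta-2\lambda\sum_{n\text{ odd}}\ \sum_{j=0,1}\frac{(v_{1,0}^T\bh_nv_{j,n})^2}{\lambda_{j,n}-\lambda}.
\end{equation}
For $j=1$ we have $\lambda/(\lambda_{1,n}-\lambda)=O(1/L_0)$. For $j=0$ the numerator has coefficients $O(r/n^2)$, the denominator is bounded away from zero, and $r\lambda=O(1/L_0)$. The terms with $n=1$ contribute only $O(r)(q_1^0)^2$. Thus \eqref{eq:radial} tends to $-\tilde\eta$. The limit of the fourth component is clear from \eqref{eq:c}.

\emph{Step 2: the effect of $x_3$ and $x_5$.} Let $n\in\{3,5\}$. The coefficient of $x_n$ in the row $(i,k)$ is
\[
-\frac{2(-r)^i\lambda_{i,k}^2}{n^2}\sin\vartheta_k\cos\vartheta_k\sum_{l=|k\pm n|}\sin\vartheta_l\cos\vartheta_l\Big(\frac1{\lambda_{0,l}-\lambda_{i,k}}-\frac1{\lambda_{1,l}-\lambda_{i,k}}\Big).
\]
Divide by $r^{n+1}$ and let $r\to0$. The terms with $k+l\ge n+2$ are $O(k^3r^{k+l-n-1})$ and disappear. By \eqref{eq:round}, the limits in $Y$ vanish for $k>n$, and for $1\le k\le n$ they are
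\[
-\frac{4(2-\delta_{kn})k^2}{n^2(n-2k)}\quad(i=0),\qquad\qquad-\frac{8k(n-k)}{n^2(n-2k)}\quad(i=1),
\]
where $\delta_{kn}$ is the Kronecker symbol. The corresponding limits in the third and fourth components are $-8/n^2$ and $0$. Let $\mathbf w_n\in Y^2\times\R^2$ be the resulting vector. Pairing $k$ with $n-k$, we find that the values of $\cI$ on its first two components are
\[
\frac4{n^2}\,\big(n,\ -(n-1)\big).
\]
The vectors $(3,-2)$ and $(5,-4)$ are independent, and neither is parallel to $(1,1)$. By Proposition~\ref{prop:A}, $\cL_0$ is invertible, and there are non-zero numbers $a_3,a_5$ such that both sequences in
\[
P^*=-\cL_0^{-1}(a_3\mathbf w_3+a_5\mathbf w_5)
\]
have limit $1$.

\emph{Step 3: choice of $Z$ and $Z'$.} Choose $n_0\ge5$ so that both sequences in $P^*$ exceed $\frac12$ for $n>n_0$. Let $C_0-1$ bound the absolute values of all the entries of $P^*$. Define $Z$ by
\[
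|q_n^0|=|q_n^1|,\quad x_n=-\tfrac12a_nr^{-n-1}\quad(n=3,5),\qquad q_n^0=q_n^1=\sqrt{C_0}\quad(7\le n\le n_0,\ n\text{ odd}).
\]
Take $\xi=C_0$, let the entries with $n>n_0$ vanish, and choose $\eta$ so that $\hat c_1=0$.

For $P$ in a small fixed ball about $P^*$, let $Z(P)$ be obtained by adding $P$ to the data $(p^0,p^1,\xi,\tilde\eta)$ of $Z$ and taking square roots. We choose the signs so that $x_3$ and $x_5$ are opposite in sign to those of $Z$, and we take all other roots positive. The quantities under the roots are bounded below, so $P$ is a local coordinate on our slice. In passing from $Z$ to $Z(P)$, the entries $x_3$ and $x_5$ change by $a_nr^{-n-1}$. The remaining change in $x\in\Xo$ is a function of $P$ whose $C^1$ norm is bounded independently of $r$.

By Steps 1 and 2, the rescaled difference $\Psi_0(Z(P))-\Psi_0(Z)$ therefore converges in $C^1$ to $\cL_0(P-P^*)$ as $r\to0$. For small $r$ it has a zero $P$ near $P^*$ at which its derivative is invertible. Put $Z'=Z(P)$. This proves (a) and (b). Finally, group the variables as the even entries, then $q_1^1-rq_1^0$, then $P$. The derivative of $\Psi_0$ at $Z'$ is block triangular with invertible diagonal blocks, which proves (c).
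\end{proof}

\subsection{Exact isospectrality}
We now fix $r<e^{-6}$ as in Proposition~\ref{prop:limit}. Constants may depend on $r$ and on a bound for $Z$.

Large eigenvalues that belong to different boundary components can cross as $Z$ varies, so we must label them with care. Fix a parity. We use labels $\iota=(i,k)$, where $k=0$ occurs only in the even case. Let $\mu_\iota=r^{-i}\sigma_k^\pm(\ep q^i)$. These are the eigenvalues of the \emph{decoupled} problem, in which each end bounds its own half-cylinder. Let $\sigma_{(j)}$ and $\mu_{(j)}$ be the eigenvalues of the cylinder and of the decoupled problem, in increasing order. Let $j(\iota)$ be the position of $\lambda_\iota$ among the unperturbed eigenvalues. Define
\[
\tilde\sigma_\iota=\begin{cases}\sigma_{(j(\iota))}&\text{if }\lambda_\iota\le\lambda_{1,0},\\
\sigma_{(j(\iota))}+\mu_\iota-\mu_{(j(\iota))}&\text{otherwise.}\end{cases}
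\]
In the second case, $j(\iota)$ is also the position of $r^{-i}k$ among the numbers of this form, and $r^{-i}k$ is at distance $\gtrsim1/k$ from the others. Hence there is $c>0$ such that
\begin{equation}\label{eq:order}
\text{if }|\mu_\iota-r^{-i}k|\le c/k\text{ for all }\iota\text{ with }k\geq 1,\text{ then }\tilde\sigma_\iota=\sigma_{(j(\iota))}\text{ for all }\iota .
\end{equation}
Moreover, we always have $\mu_\iota=r^{-i}k+O(\ep)$. So for small $\ep$, the equality $\tilde\sigma_\iota=\sigma_{(j(\iota))}$ holds whenever $k\le K_\ep:=(\log\ep)^2$.

\begin{lemma}\label{lem:coupling}
For $k>K_\ep$ we have $|\tilde\sigma_\iota-\mu_\iota|\lesssim\ep^2k^{-3/2}$.
\end{lemma}

\begin{proof}
For a pair $u=(u_0,u_1)$ of boundary functions, put $\|u\|_*^2=\sum_{i,l}e^{-5|l|}|\hat u_i(l)|^2$. Let $\mathcal C$ be the difference between the Dirichlet forms of the cylinder and of the decoupled problem. Separation of variables gives $|\mathcal C(u,v)|\lesssim\|u\|_*\|v\|_*$.

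Let $u_\iota$ be the normalized decoupled eigenfunctions. Lemma~\ref{lem:fesh} bounds their harmonic extensions on the circle $y=2$, since $\Phi$ is close to the identity. Hence
\[
\|u_\iota\|_*\lesssim b_\iota:=\ep(1+k)^{-3/4}+e^{-k/2}.
\]
As $\sum b_\iota^2\lesssim1$, the form $\mathcal C$ is bounded on the weighted $L^2$ space.

Add $\tau\mathcal C$, $0\le\tau\le1$, to the decoupled form, and let $u=\sum y_\iota u_\iota$ be a normalized eigenfunction with eigenvalue $\sigma$. Then $(\sigma-\mu_\iota)y_\iota=\tau\mathcal C(u,u_\iota)$. Therefore
\[
\|u\|_*\lesssim\sum_{|\mu_\iota-\sigma|\le1}b_\iota+\|u\|_*\sum_{|\mu_\iota-\sigma|>1}\frac{b_\iota^2}{|\mu_\iota-\sigma|}.
\]
The last sum tends to $0$ as $\sigma\to\infty$. So for large $\sigma$ we have $|\mathcal C(u,u)|\lesssim\ep^2\sigma^{-3/2}+e^{-c\sigma}$. The $j$th eigenvalue is a Lipschitz function of $\tau$, and its derivative is almost everywhere of the form $\mathcal C(u,u)$. Integrating in $\tau$ gives $|\sigma_{(j)}-\mu_{(j)}|\lesssim\ep^2j^{-3/2}+e^{-cj}$. Since $j(\iota)$ is comparable to $k>K_\ep$, the lemma follows.
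\end{proof}

From the numbers $\tilde\sigma^\pm_\iota$ of the two parities, form
\[
\tilde d_\iota=\tilde\sigma_\iota^--\tilde\sigma_\iota^+,\qquad \tilde m_\iota=\tfrac12(\tilde\sigma_\iota^++\tilde\sigma_\iota^-)-\lambda_\iota\quad(k\ge1),\qquad\tilde m_{1,0}=\tilde\sigma_{1,0}^+-\lambda_{1,0}.
\]
Set $\Psi_\ep(Z)=(\ep^{-1}\tilde d,\ \ep^{-2}\tilde m,\ \ep^{-2}\tilde m_{1,0},\ \ep^{-2}c_1,\ \ep^{-1}c_2)$.

\begin{lemma}\label{lem:conv}
On each bounded set, $\Psi_\ep\to\Psi_0$ uniformly in the norm of $\Xe^2\times Y^2\times\R^3$. For small $\ep$, the map $\Psi_\ep$ is continuous there for the weak topologies.
\end{lemma}

\begin{proof}
Let $k\le K_\ep$, so that $\tilde\sigma_\iota$ is a true eigenvalue. By \eqref{eq:gap}, on a circle of radius $c/k$ about $\lambda_\iota$ the unperturbed resolvent has norm $O(k^2)$ from $H^{-1/2}$ to $H^{1/2}$. Thus $\tilde\sigma_\iota-\lambda_\iota$ is a bounded holomorphic function of $(\rho_0,\rho_1,L)\in L^2\times L^2\times\mathbb C$ on a ball of radius $ck^{-3}$. (For $k=0$, read $1$ in place of $k$.) The linear term of $\tilde m_\iota$ in the weights vanishes, since $\langle\rho_i\rangle=1$. Cauchy's estimates and Lemma~\ref{lem:weight}(b) now give
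\[
|\ep^{-1}\tilde d_\iota-\hat d_\iota|+|\ep^{-2}\tilde m_\iota-\hat m_\iota|\lesssim K_\ep^C\ep^{0.1}\qquad(k\le K_\ep).
\]
For $k>K_\ep$ we use Lemma~\ref{lem:coupling} and \eqref{eq:tail}. They show that these differences agree with the corresponding differences for the decoupled problem up to $O(k^{-3/2})$. The $Y$ norm of this error over $k>K_\ep$ tends to zero, and the decoupled differences are $O(\ep)$ in $\Xe\times Y$ by Proposition~\ref{prop:analytic}. Together with \eqref{eq:c}, this proves the convergence.

By Lemma~\ref{lem:weight}(c), each coordinate of $\Psi_\ep$ is weakly continuous. So is the periodic part of $\tilde d$, which depends only on the $\beta_j$. Since $\Psi_\ep$ is bounded, it is weakly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $Z$ and $Z'$ be as in Proposition~\ref{prop:limit}. The derivative of $(\hat c_1,\hat c_2)$ with respect to $(\eta,q_1^1)$ is invertible. By \eqref{eq:c} and Brouwer's theorem, we can change these two entries of $Z$ by $o(1)$ to obtain $Z_\ep$ with $c_1=c_2=0$. Lemma~\ref{lem:planar} turns $Z_\ep$ into a planar domain $\Om$ with real-analytic boundary. By Lemma~\ref{lem:conv}, $\Psi_\ep(Z_\ep)\to\Psi_0(Z')$.

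Let $\mathcal D$ be the derivative of $\Psi_0$ at $Z'$. Choose a closed ball $B$ about $Z'$ on which the odd entries of both sequences have positive limits. Take it so small that $V\mapsto V-\mathcal D^{-1}(\Psi_0(V)-\Psi_0(Z'))$ maps $B$ into the concentric ball of half the radius. For small $\ep$,
\[
V\longmapsto V-\mathcal D^{-1}\big(\Psi_\ep(V)-\Psi_\ep(Z_\ep)\big)
\]
is then a weakly continuous map of $B$ into itself. The ball $B$ is convex and weakly compact, so the Schauder--Tychonoff theorem gives a fixed point $Z_\ep'$. Thus $\Psi_\ep(Z_\ep')=\Psi_\ep(Z_\ep)$. In particular $c_1=c_2=0$ at $Z_\ep'$, and Lemma~\ref{lem:planar} gives a planar domain $\Om'$.

The numbers $\tilde\sigma^\pm_\iota$ are the same for $Z_\ep$ and $Z_\ep'$. We must check that they are the true eigenvalues. For $Z_\ep$, Lemma~\ref{lem:fesh} gives $\mu_\iota=r^{-i}k+O(\ep e^{-ck})$. Applying Lemma~\ref{lem:coupling} to both points, we see that for $Z_\ep'$,
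\begin{equation}\label{eq:final}
\mu_\iota=r^{-i}k+O(\ep k^{-3/2})\qquad(k>K_\ep).
\end{equation}
For $k\le K_\ep$ the error is $O(\ep)$. So \eqref{eq:order} applies to both points and both parities. Hence $\Om$ and $\Om'$ are Steklov isospectral.

It remains to count the corners on each boundary component of $\Om'$. By \eqref{eq:final}, its parameters satisfy $\delta_1(\beta)=\delta_2(\beta)=0$. By Proposition~\ref{prop:analytic}, the linear parts of these two functions are $-\frac14(\beta_0+\beta_2)\pm\frac12\beta_1$. Their common zero set near $0$ is therefore a smooth curve. When $\beta_1=0$ we have $\delta_k=-(\tau_0+\tau_2)/\pi$, so this curve is $\{\beta_1=0,\ \tau_0+\tau_2=0\}$. Finally, $\frac12(\beta_0-\beta_2)$ is the limit of the odd entries, which is positive. Hence $\beta_2<0<\beta_0$ and $\beta_1=\beta_3=0$. The relation $\tau_0+\tau_2=0$ is the stated relation between the two angles.
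\end{proof}

\begin{remark}\label{rem:det}
The following comment is not used in the proofs, but it explains the role of the hole. For a smooth simply connected domain, the determinant of the Dirichlet-to-Neumann map equals the perimeter \cite{EW}. The identity $\cI\circ\cA=0$ on $\Yo$ is the second order form of this fact. The inequality $\cI(\cA\mathbf 1)<0$ says that a pair of corners violates it. Our construction therefore cannot match corners with a smooth boundary near the disk. On an annulus the determinant also depends on the conformal modulus \cite{GG}, and the change in $L$ compensates for the corners.
\end{remark}

We close with two problems that our method leaves open.

\begin{question}
Can the edges in Theorems~\ref{th:convex} and~\ref{th:main} be made $C^\infty$ up to the corners? Can a multiply connected planar domain with corners be Steklov isospectral to a disk?
\end{question}

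\end{document}
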